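\documentclass[prd,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Two-Loop QED Actions in Supercritical Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the complete strong-field expansion of the two-loop QED action in a constant magnetic or electric field. With $\beta=m^2/2qB$, the irreducible action is exactly a cubic polynomial in $\ln\beta$ whose coefficients, after an overall factor $B^2$ is removed, are holomorphic for ${\rm Re}\,\beta>-1$. Two coefficients are expressed by Bessel functions. The other two are expressed by Hurwitz zeta functions, explicit entire series and convergent integrals of elementary functions. The strong-field series converges for $B>B_{\rm C}/2$, this radius is sharp, and a rearranged series converges at every field strength. The first power correction to Ritus's logarithm is of order $m^2qB\ln^3(qB/m^2)$. Electromagnetic duality gives convergent series for the two-loop vacuum polarization and vacuum persistence in an electric field.
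\end{abstract}

\maketitle

\section{Introduction}

A strong electromagnetic field changes the vacuum of quantum electrodynamics (QED). A magnetic field polarizes it, and an electric field also makes it decay into pairs \cite{HE,schwinger}. Both effects are contained in the effective action, and their scale is the critical strength $B_{\rm C}=E_{\rm C}=m^2/q$, in units with $\hbar=c=1$ and $\alpha=q^2/4\pi$. Magnetic fields well above this scale are expected on magnetars \cite{hardinglai}. The divergent weak-field series cannot be used directly there, and one needs an expansion about infinite field.

At one loop this expansion is known. In terms of
\begin{equation}
\beta=\frac{m^2}{2qB},\qquad \epsilon=\frac{m^2}{2qE},\qquad
F(z)=\coth\frac z2-\frac2z-\frac z6 ,
\end{equation}
the action in a magnetic field is
\begin{align}
{\cal L}^{(1)}(\beta)&=-\Bigl(\frac{m^2}{4\pi\beta}\Bigr)^2\int_0^\infty\frac{dz}{z^2}\,e^{-\beta z}F(z)\nonumber\\
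&=\Bigl(\frac{m^2}{4\pi\beta}\Bigr)^2\Bigl[2\zeta'(-1,1+\beta)-\Bigl(\beta^2+\beta+\frac16\Bigr)\ln\beta+\frac{\beta^2}2-\frac16\Bigr].
\label{one}
\end{align}
Primes on the Hurwitz zeta function denote derivatives in its first argument. This representation goes back to Dittrich \cite{dittrich}. Kim and Lee obtained it from the in-out formalism, together with the complex action at $\beta=i\epsilon$ \cite{kimlee}. It isolates the logarithm and leaves a power series that converges for $|\beta|<1$.

Much less is known at two loops. Ritus expressed the irreducible action as a double proper-time integral and found its leading strong-field logarithm \cite{ritus75,ritus98}. The action was later recomputed in dimensional regularization \cite{fliegner}. Its weak-field coefficients \cite{dhrs} and its imaginary part in a weak electric field \cite{lebedev,ds99} have been studied, and a closed form exists for self-dual fields \cite{ds02}. Dunne and Harris extrapolated the weak-field series to strong fields by Pad\'e-Borel methods and noted that no two-loop analog of Eq.~(\ref{one}) was available \cite{dunneharris}. There is also a reducible contribution \cite{gieskarbstein}, and the leading strong-field logarithms are known at all loop orders \cite{karbstein}. Among the power corrections, the exchange diagram with both fermions in the lowest Landau level was studied numerically in thermal QCD \cite{bfp}. We know of no earlier derivation of the complete strong-field expansion at two loops, or of its convergence.

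In this paper we derive that expansion. We write the irreducible action as
\begin{equation}
{\cal L}^{(2)}(\beta)=\frac{\alpha}{2\pi}\Bigl(\frac{m^2}{4\pi\beta}\Bigr)^2G(\beta),\qquad \ell=\ln\beta+\gamma ,
\end{equation}
where $\gamma$ is Euler's constant, and prove the exact identity
\begin{equation}
G(\beta)=A_0(\beta)+A_1(\beta)\,\ell+A_2(\beta)\,\ell^2+A_3(\beta)\,\ell^3 .
\label{main}
\end{equation}
The functions $A_j$ are holomorphic for ${\rm Re}\,\beta>-1$ and are given in Eqs.~(\ref{A3})--(\ref{A0}). The method is to separate the lowest Landau level on each fermion line and to integrate over the proper time of that line exactly. What remains decays exponentially and produces no logarithm. The only physical input is Ritus's renormalized integral.

Section~\ref{sec2} derives Eq.~(\ref{main}). Section~\ref{sec3} determines the radius of convergence and lists the first terms. Section~\ref{sec4} treats the electric field, and Sec.~\ref{sec5} discusses the results.

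\section{Constant Magnetic Field}\label{sec2}

Let $x,y>0$ be the two fermion proper times in units of $1/2qB$, and put
\begin{equation}
z=x+y,\qquad n_x=\frac1{e^x-1},\qquad P=1+n_x+n_y,\qquad Q=\frac1x+\frac1y ,
\end{equation}
\begin{equation}
\Lambda(P,Q)=\frac{\ln(P/Q)}{P-Q}=\int_0^1\frac{du}{uP+(1-u)Q}.
\label{Lam}
\end{equation}
Ritus's on-shell renormalized action \cite{ritus75,ritus98} is
\begin{equation}
G=\int_0^\infty\!\!\int_0^\infty dx\,dy\,e^{-\beta z}\,T+G_\zeta,\qquad
T=W-\frac{h(z)}{xy}+\chi(z),
\label{ritus}
\end{equation}
where
\begin{align}
W&=\frac1{xy}\Bigl[\beta(1+2n_x)(1+2n_y)\Lambda-2n_x(1+n_x)n_y(1+n_y)\,\partial_P\Lambda
-\frac{n_x+n_y+2n_xn_y}{xy}\,\partial_Q\Lambda\Bigr],\\
h&=h_0(z)(1+2n_z)+n_z(1+n_z),\qquad h_0=2\beta+\frac1{2z},\qquad
\chi=\frac{5\beta}{6z}+\frac5{12z^2},\\
G_\zeta&=\int_0^\infty\frac{dz}{z^2}\,e^{-\beta z}F(z)\Bigl[1+3\beta z\Bigl(\ell+\ln z-\frac56\Bigr)\Bigr].
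\label{Gzeta}
\end{align}
This is the sum $J_1+J_2+J_3$ recorded in Sec.~III\,A of Ref.~\cite{dunneharris}. The variables $t,s$ used there are related to ours by $x=2ts$ and $y=2t(1-s)$. The functions $a,b$ used there equal $Q,P$ multiplied by $4\sinh(x/2)\sinh(y/2)/z$. As a check of the normalization, the three terms give $G\simeq(121+4-45)/(3240\beta^2)=2/(81\beta^2)$ in a weak field, which is the known coefficient \cite{ritus98,fliegner}.

Regard $W=W[n_x,n_y]$ as a function of two independent arguments at fixed $x$ and $y$. Setting one argument to zero restricts that fermion line to the lowest Landau level. With $\theta$ the step function, define
\begin{align}
W_0&=W[0,0]=\frac{\beta\,\Lambda(1,Q)}{xy},\\
V(x,y)&=W[n_x,0]-W[0,0]-\theta(1-x)\frac{h_0(z)}{xz},\\
U&=\theta(z-1)\chi(z)-\Bigl[\frac{\theta(x-1)}x+\frac{\theta(y-1)}y\Bigr]\frac{h_0(z)}z ,
\end{align}
and define the remainder $R$ by
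\begin{equation}
T=W_0+\theta(y-1)V(x,y)+\theta(x-1)V(y,x)+U+R .
\label{split}
\end{equation}
Accordingly,
\begin{equation}
G=G_0+2G_V+G_U+G_R+G_\zeta .
\end{equation}
We evaluate these terms for $\beta>0$. A function will be called \emph{regular} if it extends holomorphically to ${\rm Re}\,\beta>-1$. All estimates below are uniform for bounded complex $\beta$ in the stated domains.

First, we show that
\begin{equation}
G_R=\int_0^\infty\!\!\int_0^\infty dx\,dy\,e^{-\beta z}R
\label{GR}
\end{equation}
is regular. There are three regions. For $x,y>1$, the identity $1/(xy)=1/(xz)+1/(yz)$ gives
\begin{equation}
R=W[n_x,n_y]-W[n_x,0]-W[0,n_y]+W[0,0]-\frac{h(z)-h_0(z)}{xy}.
\end{equation}
By Eq.~(\ref{Lam}), a derivative of $\Lambda$ of order $k$ is bounded by $k!/\min(P,Q)^{k+1}\le k!\,z^{k+1}$. The mixed difference of $W$ is therefore $O(z^4n_xn_y)$, and $R=O(z^4e^{-z})$.

For $x<1<y$ we have
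\begin{equation}
R=W[n_x,n_y]-W[n_x,0]-\frac{h(z)-h_0(z)}{xy}.
\end{equation}
Since $\Lambda$ is homogeneous of degree $-1$, its arguments may be replaced by $xP\ge1$ and $xQ\ge1$. It follows that $xyW[n_x,n]$ is a smooth function of $(x,n,1/y)$ on the closed cube $[0,1]^3$. Its value at $x=0$ is $h_0(y)(1+2n)+n(1+n)$. Hence
\begin{equation}
xy\bigl(W[n_x,n_y]-W[n_x,0]\bigr)=h(y)-h_0(y)+O(xn_y).
\end{equation}
Also $h-h_0$ changes by $O(xe^{-y})$ between $y$ and $z$. Thus $R=O(e^{-y})$ in this strip, and the strip $y<1<x$ follows by symmetry.

For $x,y<1$ we have $R=T-W_0-\theta(z-1)\chi$. Write $xyW-h=\beta X_1+X_0$. In the variables $a,b$ above, the functions $zX_1$ and $z^2X_0$ are seen to be analytic on the closed unit square and even under $(x,y)\to(-x,-y)$. They vanish on both axes, and their Taylor series begin with $-5xy/6$ and $-5xy/12$. These leading terms are cancelled by $\chi$, so $T$ is bounded. The term $W_0$ is integrable, as Eq.~(\ref{MB}) below shows.

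Altogether, $e^{\sigma z}R$ is absolutely integrable for every $\sigma<1$. Since $R$ is linear in $\beta$, the function $G_R$ is regular.

Second, we compute $G_0$, in which both lines occupy the lowest level. The function $\Lambda(1,Q)=\ln Q/(Q-1)$ has Mellin transform $\pi^2/\sin^2\pi\nu$ for $0<{\rm Re}\,\nu<1$. Moreover,
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{xy}\,e^{-\beta z}Q^{-\nu}=g(\nu)\beta^{-\nu},\qquad g(\nu)=\frac{\Gamma(\nu)^3}{\Gamma(2\nu)} .
\end{equation}
The integrals converge absolutely, and so
\begin{equation}
G_0=\beta\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\nu}{2\pi i}\,\frac{\pi^2}{\sin^2\pi\nu}\,g(\nu)\,\beta^{-\nu}.
\label{MB}
\end{equation}
In terms of Pochhammer symbols,
\begin{equation}
g(\delta-k)=c_k(\delta)g(\delta),\qquad c_k(\delta)=(-4)^k\frac{(1/2-\delta)_k}{[(1-\delta)_k]^2}.
\end{equation}
On ${\rm Re}\,\delta=1/2$ one has $|c_k(\delta)|\le4^k/(1/2)_k$. The integral along ${\rm Re}\,\nu=1/2-k$ therefore tends to zero as $k\to\infty$, and $G_0$ is the sum of the residues at $\nu=0,-1,-2,\ldots$. These follow from
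\begin{align}
\frac{\pi^2g(\delta)\beta^{-\delta}}{\sin^2\pi\delta}&=\frac2{\delta^4}\exp\Bigl[-\ell\delta+\frac{\pi^2}4\delta^2+\frac53\zeta(3)\delta^3+O(\delta^4)\Bigr],\\
c_k(\delta)&=c_k\exp\Bigl[d_{1k}\delta+\frac{d_{2k}}2\delta^2+\frac{d_{3k}}3\delta^3+O(\delta^4)\Bigr],
\end{align}
where
\begin{equation}
c_k=(-1)^k\frac{(2k)!}{(k!)^3},\qquad d_{rk}=3\sum_{j=1}^k\frac1{j^r}-2^r\sum_{j=1}^{2k}\frac1{j^r}.
\end{equation}
The result is
\begin{equation}
G_0=-\sum_{k=0}^\infty c_k\beta^{k+1}\Bigl[\frac{(\ell-d_{1k})^3}3+\Bigl(d_{2k}+\frac{\pi^2}2\Bigr)(\ell-d_{1k})-\frac23\bigl(d_{3k}+5\zeta(3)\bigr)\Bigr].
\label{G0}
\end{equation}
Each power of $\ell$ multiplies an entire function, because $|c_k|\le4^k/k!$ and $d_{rk}=O(\ln(k+2))$.

Two of these entire functions can be summed. With $\vartheta=\beta\,d/d\beta$, the series $f_\delta=\sum_kc_k(\delta)\beta^{k-\delta}$ obeys
\begin{equation}
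\bigl[\vartheta^2+4\beta(\vartheta+\tfrac12)\bigr]f_\delta=\delta^2\beta^{-\delta}.
\end{equation}
Thus $f_\delta$ and $\partial_\delta f_\delta$ at $\delta=0$ solve the homogeneous equation, whose solutions are $e^{-2\beta}I_0(2\beta)$ and $e^{-2\beta}K_0(2\beta)$. Matching at $\beta\to0$ gives
\begin{equation}
\sum_{k=0}^\infty c_k\beta^k=e^{-2\beta}I_0(2\beta),\qquad
\sum_{k=0}^\infty c_k\beta^k(\ell-d_{1k})=-e^{-2\beta}K_0(2\beta).
\label{bessel}
\end{equation}

Third, we turn to $G_V$, in which only one line occupies the lowest level. Partial fractions give
\begin{equation}
\frac{\Lambda(P,Q)}{xy}=\int_0^1\frac{dv}{(z-xv)\,[v+(1-v)xP]}.
\end{equation}
When $P$ does not depend on $y$, we also have $-\partial_Q\Lambda=y^2\partial_y\Lambda$. Using these relations at $P=1+n_x$ and at $P=1$, we find
\begin{equation}
W[n_x,0]-W[0,0]=\frac1x\int_0^1dv\Bigl[\frac{\beta(\rho+\omega)}{z-xv}+\frac{\omega}{(z-xv)^2}\Bigr].
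\label{stieltjes}
\end{equation}
Here
\begin{align}
\Delta&=1-v+v\,\frac{1-e^{-x}}x,\qquad \Delta_0=1-v+\frac vx,\qquad \omega=\frac{(1-v)e^{-x}}\Delta,\\
\rho&=\frac{1+ve^{-x}}\Delta-\frac1{\Delta_0}=ve^{-x}\Bigl[\frac1\Delta+\frac1{x\Delta\Delta_0}\Bigr].
\label{rho}
\end{align}
The subtraction $h_0(z)/(xz)$ in $V$ has the same form as Eq.~(\ref{stieltjes}), with weights $\rho=3/2$ and $\omega=1/2$ concentrated at $v=0$.

The $y$ integral can now be done. Put $u_v=1+x(1-v)$, and let $E_1$ be the exponential integral. Then
\begin{equation}
\int_1^\infty dy\,e^{-\beta z}\Bigl[\frac{\beta(\rho+\omega)}{z-xv}+\frac{\omega}{(z-xv)^2}\Bigr]
=\beta\rho\,e^{-\beta xv}E_1(\beta u_v)+\frac{\omega\,e^{-\beta(1+x)}}{u_v}.
\end{equation}
We separate the logarithm by $E_1(\beta u)=-\ell-\ln u+{\rm Ein}(\beta u)$, where ${\rm Ein}(w)=\int_0^w(1-e^{-t})\,dt/t$ is entire. This gives
\begin{equation}
G_V=-\beta S(\beta)\,\ell+M(\beta),
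\end{equation}
with
\begin{align}
S&=\int_0^\infty\frac{dx}x\Bigl[\int_0^1dv\,\rho\,e^{-\beta xv}-\frac32\theta(1-x)\Bigr],
\label{S}\\
M&=\int_0^\infty\frac{dx}x\Bigl[\int_0^1dv\Bigl(\beta\rho\,\kappa_v+\frac{\omega\,e^{-\beta(1+x)}}{u_v}\Bigr)
-\theta(1-x)\Bigl(\frac32\beta\kappa_0+\frac{e^{-\beta(1+x)}}{2u_0}\Bigr)\Bigr],
\label{M}
\end{align}
and $\kappa_v=e^{-\beta xv}[{\rm Ein}(\beta u_v)-\ln u_v]$.

Both $S$ and $M$ are regular. As $x\to0$, the nonnegative weights satisfy
\begin{equation}
\int_0^1dv\,\rho=\frac32+O(x\ln x),\qquad \int_0^1dv\,\omega=\frac12+O(x),
\end{equation}
and the factors multiplying them differ from their values at $v=0$ by $O(x)$. The $x$ integrands, and $V$ itself for $y>1$, are therefore $O(\ln x)$. For $x\ge1$ we have $x\Delta\ge1-e^{-1}$ and $x\Delta_0\ge1$, so that $\rho,\omega=O(xe^{-x})$. If ${\rm Re}\,\beta\ge-\sigma$ with $0\le\sigma<1$, the integral defining ${\rm Ein}$ and the relation $xv+u_v=1+x$ give
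\begin{equation}
\bigl|e^{-\beta xv}\,{\rm Ein}(\beta u_v)\bigr|\le|\beta|(1+x)\,e^{\sigma(1+x)} .
\end{equation}
The integrands at large $x$ are thus bounded by a polynomial times $e^{-(1-\sigma)x}$. Equations (\ref{S}) and (\ref{M}) converge locally uniformly for ${\rm Re}\,\beta>-1$, as claimed.

Fourth, the subtraction terms have closed forms. Integrating $U$ at fixed $z$, we obtain
\begin{equation}
G_U=\int_1^\infty dz\,e^{-\beta z}\Bigl[z\chi(z)-2h_0(z)\frac{\ln z}z\Bigr].
\end{equation}
The term $z^{-2}\ln z$ is integrated by parts, and we use
\begin{equation}
\int_1^\infty\frac{dz}z\,e^{-\beta z}\ln z=\frac{\ell^2}2+\frac{\pi^2}{12}+\sum_{k=1}^\infty\frac{(-\beta)^k}{k!\,k^2}.
\end{equation}
This yields
\begin{align}
G_U&=-\frac32\beta\ell^2-\Bigl(\beta+\frac5{12}\Bigr)\ell+U_0,\\
U_0&=\Bigl(\beta+\frac5{12}\Bigr){\rm Ein}(\beta)-\frac{e^{-\beta}}6-\frac{\pi^2}4\beta-3\beta\sum_{k=1}^\infty\frac{(-\beta)^k}{k!\,k^2}.
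\end{align}

For $G_\zeta$ we use the Mellin transform, which converges for ${\rm Re}\,\nu>-3$,
\begin{equation}
Z(\nu)=\int_0^\infty dz\,z^{\nu-1}e^{-\beta z}F(z)
=\Gamma(\nu)\Bigl[2\zeta(\nu,1+\beta)+\beta^{-\nu}+\frac{2\beta^{1-\nu}}{1-\nu}-\frac\nu6\beta^{-\nu-1}\Bigr].
\end{equation}
Equation (\ref{Gzeta}) reads $G_\zeta=Z(-1)+3\beta[(\ell-5/6)Z(0)+Z'(0)]$. The value $Z(-1)$ is given by Eq.~(\ref{one}), and expansion about $\nu=0$ gives
\begin{align}
G_\zeta&=j_0+j_1\ln\beta-\frac32\beta(1+2\beta)\ln^2\beta,\\
j_1&=\frac16+\frac72\beta+6\beta^2+6\beta\,\zeta'(0,1+\beta),\\
j_0&=\frac7{12}+\frac{\beta^2}2-2\zeta'(-1,1+\beta)-5\beta\,\zeta'(0,1+\beta)+3\beta\,\zeta''(0,1+\beta).
\end{align}
The functions $U_0$, $j_0$ and $j_1$ are regular.

Finally, we collect the powers of $\ell$ and arrive at Eq.~(\ref{main}) with
\begin{align}
A_3&=-\frac\beta3\,e^{-2\beta}I_0(2\beta),
\label{A3}\\
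A_2&=\beta e^{-2\beta}\bigl[K_0(2\beta)+\ell\,I_0(2\beta)\bigr]-3\beta(1+\beta),
\label{A2}\\
A_1&=-\frac14+\frac52\beta+6\beta^2+3\gamma\beta(1+2\beta)+6\beta\,\zeta'(0,1+\beta)-2\beta S(\beta)\nonumber\\
&\quad-\sum_{k=0}^\infty c_k\beta^{k+1}\Bigl(d_{1k}^2+d_{2k}+\frac{\pi^2}2\Bigr),
\label{A1}\\
A_0&=j_0-\gamma j_1-\frac32\gamma^2\beta(1+2\beta)+U_0+2M+G_R\nonumber\\
&\quad+\sum_{k=0}^\infty c_k\beta^{k+1}\Bigl[\frac{d_{1k}^3}3+d_{1k}\Bigl(d_{2k}+\frac{\pi^2}2\Bigr)+\frac23\bigl(d_{3k}+5\zeta(3)\bigr)\Bigr].
\label{A0}
\end{align}
The bracket in Eq.~(\ref{A2}) contains no logarithm and is entire, by Eq.~(\ref{bessel}). Hence $A_2$ and $A_3$ are entire, and $A_0$ and $A_1$ are regular. By analyticity, Eq.~(\ref{main}) holds throughout ${\rm Re}\,\beta>0$.

\section{Convergent Strong-Field Series}\label{sec3}

Since the $A_j$ are regular, their Taylor series give
\begin{equation}
G(\beta)=\sum_{k=0}^\infty\beta^k\sum_{j=0}^3A_{jk}\,\ell^j,\qquad 0<|\beta|<1 .
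\label{series}
\end{equation}
The series converges absolutely for $B>B_{\rm C}/2$, which includes every supercritical field. The bounds of Sec.~\ref{sec2} allow differentiation under the integrals (\ref{GR}), (\ref{S}) and (\ref{M}). Their Taylor coefficients are therefore convergent integrals of elementary functions in at most two variables. For example,
\begin{equation}
S=\sum_{k=0}^\infty\frac{(-\beta)^k}{k!}s_k,\qquad s_0=S(0),\qquad
s_k=\int_0^\infty dx\,x^{k-1}\int_0^1dv\,v^k\rho\quad(k\ge1).
\end{equation}

The radius cannot be increased. The $A_j$ are unique, since continuation around $\beta=0$ shifts $\ell$ by $2\pi i$ and leaves them unchanged. It therefore suffices to find a singularity of $A_1$ at $\beta=-1$. For $x\ge1$, substituting $\tau=x(1-v)$ in the second form of Eq.~(\ref{rho}) gives
\begin{equation}
\int_0^1dv\,\rho\,e^{-\beta xv}=e^{-(1+\beta)x}\int_0^xd\tau\,e^{\beta\tau}v\Bigl[\frac1{x\Delta}+\frac1{(x\Delta)(x\Delta_0)}\Bigr].
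\end{equation}
For $-1\le\beta\le-1/2$ the last integrand is bounded by a constant times $e^{-\tau/2}$. Both $x\Delta$ and $x\Delta_0$ tend to $1+\tau$ as $x\to\infty$. In the joint limit $x\to\infty$, $\beta\downarrow-1$, the $\tau$ integral thus tends to
\begin{equation}
\int_0^\infty d\tau\,e^{-\tau}\Bigl[\frac1{1+\tau}+\frac1{(1+\tau)^2}\Bigr]=1 .
\end{equation}
It follows that $S\sim-\ln(1+\beta)$. We also have $\zeta'(0,1+\beta)=\ln\Gamma(1+\beta)-\frac12\ln2\pi\sim-\ln(1+\beta)$, so
\begin{equation}
A_1(\beta)\sim4\ln(1+\beta),\qquad \beta\downarrow-1 .
\end{equation}
The common radius of convergence of the four series is exactly $1$. The singularity lies at $m^2+2qB=0$, where the first excited Landau level becomes massless, as it does in Eq.~(\ref{one}).

The same coefficients also determine the action in weaker fields. The variable $\xi=\beta/(2+\beta)$ maps the half-plane ${\rm Re}\,\beta>-1$ onto the unit disk. Inserting $\beta=2\xi/(1-\xi)$, we obtain
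\begin{equation}
G(\beta)=\sum_{j=0}^3\ell^j\Bigl[A_{j0}+\sum_{N=1}^\infty\xi^N\sum_{k=1}^N\binom{N-1}{k-1}2^kA_{jk}\Bigr].
\label{global}
\end{equation}
In a magnetic field $\xi=B_{\rm C}/(B_{\rm C}+4B)$, so this series converges for every $B>0$.

Writing $a_k=A_{0k}$ and $b_k=A_{1k}$, the first terms of Eq.~(\ref{series}) are
\begin{equation}
G=-\frac\ell4+a_0+\beta\Bigl(-\frac{\ell^3}3-3\ell^2+b_1\ell+a_1\Bigr)
+\beta^2\Bigl(\frac23\ell^3-3\ell^2+b_2\ell+a_2\Bigr)+O(\beta^3\ell^3),
\label{first}
\end{equation}
where
\begin{align}
a_0&=\frac{17}{12}-\frac\gamma6-2\zeta'(-1)+\int_0^\infty\!\!\int_0^\infty dx\,dy\,\bigl[T-\theta(z-1)\chi\bigr]_{\beta=0},\\
b_1&=\frac52-\frac{\pi^2}2+3\gamma-3\ln2\pi-2s_0,\qquad b_2=2+\pi^2+2s_1 .
\end{align}
The term $-\ell/4$ is Ritus's logarithm, and the additive constant in Eq.~(22) of Ref.~\cite{ritus98} equals $4a_0+\ln2\pi$. The leading power correction to ${\cal L}^{(2)}$ is
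\begin{equation}
\frac{\alpha}{48\pi^3}\,m^2qB\,\ln^3\frac{qB}{m^2}.
\end{equation}
A triple logarithm is what one expects on inserting the known double-logarithmic self-energy \cite{jancovici,gusynin} into the lowest-level loop. The terms of Eq.~(\ref{first}) with fewer logarithms receive contributions from the mass renormalization and from the excited levels.

The function $S$ has a direct physical meaning. The Demeur-Jancovici shift of the electron ground-state energy \cite{jancovici}, in the form of Eq.~(46) of Ref.~\cite{machet}, is $\delta m=(\alpha m/4\pi){\cal I}$ with
\begin{equation}
{\cal I}=2\int_0^\infty\frac{dx}x\int_0^1dv\,e^{-\beta xv}\Bigl[\frac{1+ve^{-x}}\Delta-1-v\Bigr].
\end{equation}
We use Eq.~(\ref{rho}) and $\int_0^\infty[\theta(1-x)-e^{-px}]\,dx/x=\ln p+\gamma$ to find
\begin{equation}
{\cal I}={\cal I}_0+2S+3\ell-\frac52,\qquad
{\cal I}_0=2\int_0^\infty\frac{dx}x\int_0^1dv\,\frac{e^{-\beta xv}}{\Delta_0}.
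\end{equation}
The same combination $2S-5/2$ occurs in Eq.~(\ref{A1}). The Mellin transform of ${\cal I}_0$ is $2\Gamma(\nu)^3\Gamma(1-2\nu)$ for $0<{\rm Re}\,\nu<1/2$, and its pole at $\nu=0$ gives ${\cal I}_0=\ell^2+7\pi^2/6+o(1)$. We thus recover Jancovici's asymptotic form ${\cal I}=(\ell+3/2)^2+C_{\rm J}+o(1)$, with $C_{\rm J}=2s_0+7\pi^2/6-19/4$. His constant fixes the single logarithm of the first power correction:
\begin{equation}
b_1=\frac{2\pi^2}3-\frac94+3\gamma-3\ln2\pi-C_{\rm J}.
\end{equation}

\section{Electric Field and Duality}\label{sec4}

In an electric field, Ritus's integral is Eq.~(\ref{ritus}) with $B=-iE$ and the causal prescription $m^2\to m^2-i0$ \cite{ritus98}. This is the boundary value at $\beta=i\epsilon$ taken from ${\rm Re}\,\beta>0$. The imaginary axis lies inside the domain of holomorphy of the $A_j$, so the limit exists for every $\epsilon>0$ and equals
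\begin{equation}
{\cal L}^{(2)}(\epsilon)=-\frac{\alpha}{2\pi}\Bigl(\frac{m^2}{4\pi\epsilon}\Bigr)^2\sum_{j=0}^3A_j(i\epsilon)\Bigl(\lambda+\frac{i\pi}2\Bigr)^j,
\qquad \lambda=\ln\epsilon+\gamma .
\label{electric}
\end{equation}
The series (\ref{series}) converges for $E>E_{\rm C}/2$. The series (\ref{global}) converges for every $E>0$, because $|\xi|=\epsilon/\sqrt{4+\epsilon^2}<1$. One set of real coefficients $A_{jk}$ therefore gives both the magnetic action and the complex electric action.

The real part of Eq.~(\ref{electric}) is the vacuum polarization,
\begin{equation}
{\rm Re}\,{\cal L}^{(2)}=\frac{\alpha}{2\pi}\Bigl(\frac{m^2}{4\pi\epsilon}\Bigr)^2
\Bigl[\frac\lambda4-a_0-\frac{\pi\epsilon}2\Bigl(\lambda^2+6\lambda-b_1-\frac{\pi^2}{12}\Bigr)+O(\epsilon^2\lambda^3)\Bigr].
\end{equation}
The imaginary part is the vacuum persistence,
\begin{align}
{\rm Im}\,{\cal L}^{(2)}=\frac{\alpha}{2\pi}\Bigl(\frac{m^2}{4\pi\epsilon}\Bigr)^2
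\Bigl[&\frac\pi8+\epsilon\Bigl(\frac{\lambda^3}3+3\lambda^2-\Bigl(b_1+\frac{\pi^2}4\Bigr)\lambda-a_1-\frac{3\pi^2}4\Bigr)\nonumber\\
&+\pi\epsilon^2\Bigl(\lambda^2-3\lambda+\frac{b_2}2-\frac{\pi^2}{12}\Bigr)+O(\epsilon^3\lambda^3)\Bigr].
\label{imag}
\end{align}
Its first term is $\alpha^2E^2/16\pi$, in agreement with Eq.~(23) of Ref.~\cite{ritus98}. The two-loop vacuum decay rate approaches this limit with a relative correction of order $\epsilon\ln^3\epsilon$, compared with $\epsilon\ln\epsilon$ at one loop. The Lebedev-Ritus representation \cite{lebedev} is a sum over the exponentials $e^{-2\pi n\epsilon}$ with field-dependent prefactors, and none of these exponentials is suppressed as $\epsilon\to0$. Equation (\ref{electric}) gives the whole imaginary part without requiring those prefactors.

\section{Conclusion}\label{sec5}

We have extended the one-loop representation (\ref{one}) of the QED action in supercritical fields to two loops. The irreducible action has the exact form (\ref{main}) with the coefficients (\ref{A3})--(\ref{A0}). Its strong-field series has the same radius of convergence as at one loop. Only integer powers of $m^2/qB$ occur, and no power of the logarithm beyond the third appears at any order. Duality carries these statements over to the vacuum polarization and the vacuum persistence in an electric field.

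The reducible two-loop term \cite{gieskarbstein} is a constant multiple of $(\partial{\cal L}^{(1)}/\partial B)^2$. By Eq.~(\ref{one}), it adds to $G$ a quadratic polynomial in $\ell$ with regular coefficients. The full two-loop action therefore also has the form (\ref{main}), with the same $A_3$, and its series converges for $|\beta|<1$.

The coefficients $A_0$ and $A_1$ still contain convergent integrals that we have not reduced to standard functions. The convergence proved here is in the field strength at fixed order in $\alpha$, and higher loops become important when $\alpha\ell^2$ is no longer small. Fields with ${\bf E}\cdot{\bf B}\ne0$ have not been treated.

\end{document}
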